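\documentclass[12pt]{amsart}

\usepackage[a4paper,margin=2.9cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm,mathrsfs}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\Ru}{\mathscr{R}_{u}}
\newcommand{\Rus}{\mathscr{R}_{us}}
\newcommand{\Der}{\mathscr{D}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
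\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title{Classification of reduced loop groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all affine group schemes of finite type over $k\ls{t}$ whose loop group is geometrically reduced. For algebraically closed $k$, they are the smooth groups with finite Whitehead group, and we describe them in terms of roots and coroots.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{The problem}
Let $k$ be a field of characteristic exponent $p$, so that $p=1$ in characteristic zero, and put $K=k\ls{t}$. The loop group of an affine $K$-group scheme $G$ of finite type is the ind-scheme $LG\colon R\mapsto G(R\ls{t})$ over $k$. We ask when it is reduced.

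For semisimple groups coming from $k$, reducedness is due to Beilinson--Drinfeld \cite{BD} and Laszlo--Sorger \cite{LS} in characteristic zero, and to Faltings \cite{Fal} for simply connected groups in any characteristic. Pappas--Rapoport \cite{PR} treated tamely ramified semisimple groups with $\#\pi_1(G)$ prime to $p$, for perfect $k$. Most wildly ramified groups were added by Fakhruddin--Haines--Louren\c{c}o--Richarz \cite{FHLR}, and all of them by Louren\c{c}o \cite{LouDist} when $k$ is finite. The strongest result in this direction is that of Ding \cite{Ding}: over any field $k$, the loop group of a semisimple group with $\#\pi_1(G)$ prime to $p$ is geometrically reduced.

Among reductive groups, these hypotheses are known to be necessary in several situations. Semisimplicity is necessary for perfect $k$ \cite[Proposition~6.5]{PR}. Haines--Louren\c{c}o--Richarz showed that the condition on $\pi_1(G)$ is necessary for split groups, and for tame groups when $k$ is perfect \cite[Propositions~7.7 and~7.10]{HLR}. Louren\c{c}o showed it for finite $k$ \cite[Proposition~2.8]{LouDist}. The case of an arbitrary field is recorded in \cite{Ding} as an expectation.

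Less is known for other groups. Certain non-standard pseudo-reductive groups are studied in \cite{LouGr}, but we know of no general criterion in the literature. As we shall see, it is not enough to look at the reductive quotient of $G_{\ol K}$.

\subsection{Main results}
Let $G$ be a smooth connected affine group over a field $F$. We write $\Der(G)$ for its derived group, $\Ru(G)$ for its largest smooth connected unipotent normal $F$-subgroup, and $\Rus(G)$ for its largest split unipotent normal $F$-subgroup. The group $G$ is \emph{perfect} if $\Der(G)=G$, \emph{quasi-reductive} if $\Rus(G)=1$, and \emph{pseudo-reductive} if $\Ru(G)=1$. A perfect pseudo-reductive group is called \emph{pseudo-semisimple}.

For $G$ smooth and affine, let $G(F)^+$ be the subgroup generated by the $F$-points of the split unipotent $F$-subgroups of $G$. The quotient $G(F)/G(F)^+$ is the \emph{Whitehead group}; see \cite{Gille} and \cite[\S7.1]{BCS}. We denote by $K_s$ a separable closure of $K$.

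\begin{Definition}
Let $H$ be a pseudo-semisimple $K$-group. Choose a maximal torus $T$ of $H_{K_s}$, with cocharacter lattice $\Lambda$ and root system $\Phi$. For $a\in\Phi$, let $q_a$ be the dimension of the $a$-weight space of $\Lie(H_{K_s})$. We put
\[
\Lambda^\flat=\sum_{a\in\Phi}\Z\,\frac{a^\vee}{q_a}\subset\Lambda\otimes\mathbb{Q},
\qquad
\pi_1^\flat(H)=\Lambda/(\Lambda\cap\Lambda^\flat).
\]
\end{Definition}

The group $\pi_1^\flat(H)$ is finite. If $H$ is semisimple, then every $q_a$ equals $1$ and $\pi_1^\flat(H)=\pi_1(H)$.

\begin{Theorem}\label{thm:main}
Let $k$ be algebraically closed and let $G$ be an affine group scheme of finite type over $K=k\ls{t}$. If $G$ is not smooth, then $LG$ is not reduced. If $G$ is smooth, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $LG$ is reduced.
\item[(b)] $\Ru(G^0)$ is split, $G^0/\Ru(G^0)$ is perfect, and $\#\pi_1^\flat(G^0/\Ru(G^0))$ is prime to $p$.
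\item[(c)] $G^0(K_s)=G^0(K_s)^+$.
\item[(d)] The Whitehead group $G(K)/G(K)^+$ is finite.
\item[(e)] $G(K)^+$ is open in $G(K)$ for the $t$-adic topology.
\item[(f)] The Weil restriction $\Res_{K/K^{p^n}}(G^0/\Rus(G^0))$ is perfect for every $n\ge0$.
\end{enumerate}
\end{Theorem}

For a general field of coefficients we obtain the following.

\begin{Theorem}\label{thm:any}
Let $k$ be any field and let $G$ be an affine group scheme of finite type over $k\ls{t}$. Then $LG$ is geometrically reduced if and only if $G$ is smooth and $G_{\bar k\ls{t}}$ satisfies the conditions of Theorem~\ref{thm:main}. If $G$ is smooth, then $LG$ is reduced if and only if it is geometrically reduced.
\end{Theorem}

Thus geometric reducedness is decided in all cases. Reducedness itself is decided unless $k$ is imperfect and $G$ is not smooth, a case which we do not study.

\subsection{Consequences}
For reductive groups we recover the theorem of \cite{Ding}, with a different proof, and we obtain the converse expected there.

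\begin{Corollary}
Let $k$ be any field and $G$ a connected reductive group over $k\ls{t}$. Then $LG$ is reduced if and only if $G$ is semisimple and $\#\pi_1(G)$ is prime to $p$.
\end{Corollary}

By Lemma~\ref{lem:Gr} below, the classification passes to affine Grassmannians.

\begin{Corollary}
Let $k$ be any field and $\mathcal G$ a smooth affine group scheme over $k\ps{t}$. Then $\Gr_{\mathcal G}$ is reduced if and only if it is geometrically reduced, if and only if $\mathcal G_{\bar k\ls{t}}$ satisfies the conditions of Theorem~\ref{thm:main}.
\end{Corollary}

There are also reduced loop groups attached to every isogeny type.

\begin{Corollary}\label{cor:examples}
Let $k$ be algebraically closed, let $G$ be a connected semisimple $K$-group, and put $H_n=\Der(\Res_{K/K^{p^n}}G)$, a group over $K^{p^n}=k\ls{t^{p^n}}$. The closed ind-subgroup $LH_n$ of $LG$ is reduced if and only if $p^n$ annihilates the $p$-primary part of $\pi_1(G)$.
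\end{Corollary}
\begin{proof}
The group $H_n$ is pseudo-semisimple \cite[Propositions~1.1.10 and~1.2.6]{CGP}. It has the same root datum as $G$, and $q_a=p^n$ for all $a$. Multiplication by $p^n$ therefore identifies $\pi_1^\flat(H_n)$ with $p^n\pi_1(G)$.
\end{proof}

\begin{Remark}
Let $p>1$, $G=PGL_p$ and $H=H_1$. Then $LH$ is reduced, although the geometric reductive quotient of $H$ is $PGL_p$. Moreover $H$ is the quotient of $\Res_{K/K^p}SL_p$ by the non-smooth group $\Res_{K/K^p}\mu_p$. The image of $\Lie(\Res_{K/K^p}SL_p)$ is therefore a proper subspace of $\Lie(H)$. By Proposition~\ref{prop:qr}(iv), this subspace contains the Lie algebra of every split unipotent subgroup. So the reducedness of $LH$ cannot be seen by spanning $\Lie(H)$ with such Lie algebras.
\end{Remark}

\subsection{Contents of the paper}
Section~\ref{sec:background} collects what we need about loop groups, Weil restriction along Frobenius, and quasi-reductive groups.

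Section~\ref{sec:reduction} reduces both theorems to Proposition~\ref{prop:structure}, a statement about rational points. Following \cite{FHLR} and \cite{Ding}, we prove reducedness by expressing Artinian points of $LG$ through unipotent loops. The new point is that we allow a finite flat extension of the Artinian ring, which makes inseparable parametrizations usable. For the converse we use restriction of scalars to $K^{p^n}$. With $n=1$ and $G$ semisimple, this device appears in \cite[\S7]{HLR} and \cite[Proposition~2.8]{LouDist}. The tower of all these restrictions is the one defining Kato's relative perfection \cite{Kato}.

Section~\ref{sec:cartan} proves Proposition~\ref{prop:structure}. It relies on the classification of pseudo-reductive groups by Conrad--Gabber--Prasad \cite{CGP} and on Steinberg's description of universal central extensions \cite{Steinberg}.

\section{Background on loop groups and algebraic groups}\label{sec:background}

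\subsection{Ind-schemes}
Our ind-schemes are filtered colimits $X=\colim X_i$ of quasi-compact $k$-schemes along closed immersions. We put $X_\red=\colim (X_i)_\red$ and call $X$ reduced if $X_\red=X$. A morphism from a reduced ind-scheme to $X$ factors through $X_\red$. We call $X$ geometrically reduced if $X\otimes_k\bar k$ is reduced. This implies that $X$ is reduced, because $(X_i\otimes_k\bar k)_\red\subset (X_i)_\red\otimes_k\bar k$.

The following is a variant of \cite[Lemma~8.6]{HLR}.

\begin{Lemma}\label{lem:test}
Let $k$ be perfect and let $X$ be of ind-finite type over $k$. Suppose that for every Artinian local $k$-algebra $R$ with algebraically closed residue field, and every $x\in X(R)$, there is an injection $R\to R'$ of $k$-algebras with $x_{R'}\in X_\red(R')$. Then $X$ is reduced.
\end{Lemma}
\begin{proof}
Let $\Spec B$ be an affine open of some $X_i$. By primary decomposition, $B$ embeds into a finite product of Artinian local rings. Each of them has a coefficient field containing $k$. Extending scalars to an algebraic closure of that field, we may assume that the residue fields are algebraically closed. The hypothesis then gives an injection $B\to B'$ and an index $j\ge i$ such that $\Spec B'\to X_j$ factors through $(X_j)_\red$. By injectivity, so does $\Spec B\to X_j$. As $X_i$ is quasi-compact, $X_i\subset (X_j)_\red$ for large $j$.
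\end{proof}

\subsection{Loop groups}
For an affine $K$-scheme $X$ of finite type, put $LX(R)=X(R\ls{t})$. Bounding the order of the poles presents $LX$ as a colimit of spectra of countably generated $k$-algebras. For $X=\A^N$ these are polynomial rings, so $L\A^N$ is geometrically reduced. For a field extension $k'/k$ and an integer $q\ge1$, the definitions give
\begin{equation}\label{eq:basic}
LX\otimes_kk'=L(X_{k'\ls{t}}),\qquad LX=L(\Res_{K/k\ls{t^q}}X),
\end{equation}
where the last loop space is formed with the variable $t^q$.

Every smooth affine $K$-group $G$ has a smooth affine model $\mathcal G$ over $k\ps{t}$: take the closure of $G$ in some $GL_N$ and apply group smoothening \cite[7.1, Theorem~5]{BLR}. Put $L^+\mathcal G(R)=\mathcal G(R\ps{t})$ and $\Gr_{\mathcal G}=LG/L^+\mathcal G$.

\begin{Lemma}\label{lem:Gr}
The quotient $\Gr_{\mathcal G}$ is an ind-scheme of ind-finite type, and $LG\to\Gr_{\mathcal G}$ has sections \'etale locally. Moreover $LG$ is reduced if and only if $\Gr_{\mathcal G}$ is.
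\end{Lemma}
\begin{proof}
The first sentence is \cite[Theorem~1.4]{PR}. The second follows from it, since $L^+\mathcal G$ is a filtered limit of smooth affine $k$-schemes.
\end{proof}

\subsection{Restriction along Frobenius}
In the rest of this section $k$ is algebraically closed. Let $q=p^n$ and let $\sigma^n\colon K\to K$ be the $q$-th power map. For a $K$-algebra $A$, we regard $A^{[n]}=A\otimes_{K,\sigma^n}K$ as a $K$-algebra through the second factor. The relative Frobenius is the map $A^{[n]}\to A$, $a\otimes c\mapsto a^qc$.

\begin{Definition}
For an affine $K$-scheme $X$ of finite type, put $\rho_nX(A)=X(A^{[n]})$. Let $\pi_n\colon\rho_nX\to X$ be the morphism induced by the relative Frobenius.
\end{Definition}

Thus $\rho_nX$ is $\Res_{K/K^q}X$, viewed over $K$ through the isomorphism $\sigma^n\colon K\to K^q$. We have $\rho_{n+1}=\rho_1\rho_n$, compatibly with the maps to $X$. The basic example is
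\begin{equation}\label{eq:line}
\rho_n\A^1=\A^q,\qquad \pi_n(x_0,\dots,x_{q-1})=\sum_{i=0}^{q-1}t^ix_i^q .
\end{equation}
In characteristic zero $\rho_n$ is the identity functor.

We say that a field $F\ni t$ \emph{has $p$-basis $t$} if $1,t,\dots,t^{p-1}$ is a basis of $F$ over $F^p$. Examples are $K_s$, and $\kappa\ls{t}$ for $\kappa$ perfect. By Mac Lane's criterion, an extension between two fields with $p$-basis $t$ is separable.

\begin{Lemma}\label{lem:rho}
Let $X$ and $X'$ be affine $K$-schemes of finite type.
\begin{enumerate}
\item[(i)] If $X$ is smooth and geometrically connected, then so is $\rho_nX$.
\item[(ii)] If $F\supset K$ has $p$-basis $t$, then $\pi_n\colon\rho_nX(F)\to X(F)$ is bijective. For $F=K$ it is a homeomorphism.
\item[(iii)] If $X\to X'$ is \'etale, then $\rho_nX=X\times_{X'}\rho_nX'$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Part (i) is \cite[Proposition~A.5.9]{CGP}. In (ii), the map $F^{[n]}\to F$ is an isomorphism, and the topological assertion follows from \eqref{eq:line} by embedding $X$ in an affine space. Part (iii) holds because $\Spec A\to\Spec A^{[n]}$ is a universal homeomorphism.
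\end{proof}

For $F=K$ or $K_s$, we use (ii) to view subsets of $X(F)$ inside $(\rho_nX)_F$. Suppose that $X$ is smooth and geometrically connected. Then $X(K_s)$ is Zariski dense in $(\rho_nX)_{K_s}$. By the implicit function theorem, every nonempty $t$-adically open subset of $X(K)$ is Zariski dense in $\rho_nX$.

\subsection{Quasi-reductive groups}\label{ss:qr}
Let $H$ be a quasi-reductive $K$-group. Put $J=\Ru(H)$ and $\ol H=H/J$. Choose a maximal split torus $S\subset H$ and a cocharacter $\lambda$ of $S$ which pairs nontrivially with every nonzero weight of $S$ on $\Lie(H)$. In the notation of \cite[\S2.1]{CGP}, put
\[
C=Z_H(S)=Z_H(\lambda),\qquad U^\pm=U_H(\pm\lambda).
\]
The images of these groups in $\ol H$ are denoted by $\ol C$ and $\ol U^\pm$. Recall that a smooth connected unipotent group is \emph{wound} if it contains no copy of $\Ga$.

\begin{Proposition}\label{prop:qr}
Let $F=K$ or $K_s$.
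\begin{enumerate}
\item[(i)] The group $J$ is wound and is centralized by every torus of $H$. In particular $J\subset C$.
\item[(ii)] The groups $U^\pm$ are split unipotent and normalized by $C$, and the multiplication $U^-\times C\times U^+\to H$ is an open immersion. A surjective homomorphism $f\colon H\to H'$ maps $C$ onto $Z_{H'}(f\lambda)$ and $U^\pm$ onto $U_{H'}(\pm f\lambda)$.
\item[(iii)] The group $C$ is a Cartan subgroup, and $\ol C$ is commutative and pseudo-reductive.
\item[(iv)] Every split unipotent subgroup of $H_F$ is $H(F)$-conjugate to a subgroup of $U^+_F$.
\end{enumerate}
\end{Proposition}
\begin{proof}
For (i) see \cite[Corollary~B.3.5 and Proposition~B.4.4]{CGP}, and for (ii) see \cite[2.1.8--2.1.10]{CGP}. Since $K$ is a $C_1$ field with $[K:K^p]=p$, every quasi-reductive $K$-group is quasi-split \cite[Corollaire~2.3]{LouBT}. Together with \cite[Proposition~1.2.4]{CGP}, this gives (iii). Hence $CU^+$ is a minimal pseudo-parabolic subgroup over $F$, with split unipotent radical $U^+$. Part (iv) is now \cite[Theorems~C.2.5 and~C.3.8]{CGP}.
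\end{proof}

By (i) and (ii), the maps $U^\pm\to\ol U^\pm$ are isomorphisms. Applying (ii) to $H\to H/\Der(H)$, we also get $U^\pm\subset\Der(H)$.

\begin{Lemma}\label{lem:plus}
For $F=K$ or $K_s$, we have $H(F)^+=\langle U^+(F),U^-(F)\rangle$ and $H(F)=H(F)^+C(F)$.
\end{Lemma}
\begin{proof}
Let $E=\langle U^+(F),U^-(F)\rangle$. Since $H(F)$ is Zariski dense, each of its elements is a product of two $F$-points of the open cell $U^-CU^+$. As $C(F)$ normalizes $E$, it follows that $H(F)=E\cdot C(F)$ and that $E$ is normal. Proposition~\ref{prop:qr}(iv) then gives $E=H(F)^+$.
\end{proof}

\begin{Lemma}\label{lem:dense}
Let $n\ge0$ and $F=K$ or $K_s$.
\begin{enumerate}
\item[(i)] If $G$ is a smooth connected affine $K$-group with $G/\Rus(G)=H$, then $\rho_nG/\Rus(\rho_nG)=\rho_nH$.
\item[(ii)] The group $\rho_nH$ is perfect if and only if $H(F)^+$ is Zariski dense in $(\rho_nH)_F$.
\end{enumerate}
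\end{Lemma}
\begin{proof}
Weil restriction preserves short exact sequences of smooth affine groups. By \eqref{eq:line}, it therefore preserves split unipotent groups. For (i), it remains to see that $\rho_nH$ is quasi-reductive. Let $V$ be a split unipotent normal subgroup of $\rho_nH$. The adjoint homomorphism $V\otimes_{K,\sigma^n}K\to H$ has a split unipotent image which is normalized by the dense subgroup $H(K)$. This image is normal, hence trivial, and so $V=1$.

For (ii), Lemma~\ref{lem:plus} applied to $H$ and to $\rho_nH$ gives
\[
H(F)^+\subset(\rho_nH)(F)^+\subset\Der(\rho_nH)(F).
\]
So density implies perfectness. Conversely, the Zariski closure $M$ of $H(F)^+$ is a smooth normal subgroup of $(\rho_nH)_F$. Since $H(F)=H(F)^+C(F)$, the solvable group $(\rho_nC)_F$ surjects onto $(\rho_nH)_F/M$. If $\rho_nH$ is perfect, this quotient is trivial.
\end{proof}

\subsection{Reduction}\label{ss:reduction}
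We first dispose of the non-smooth groups.

\begin{Lemma}\label{lem:smooth}
If $G$ is not smooth, then $LG$ is not reduced.
\end{Lemma}
\begin{proof}
By \cite[Lemma~C.4.1]{CGP}, there is a smooth closed subgroup $G^\natural\subset G$ with the same points as $G$ in all separable extensions of $K$. If $A$ is a reduced $k$-algebra, then $A\ls{t}$ embeds into a product of fields $\kappa\ls{t}$ with $\kappa$ algebraically closed, and these are separable over $K$. Hence $(LG)_\red\subset LG^\natural$. On the other hand $\dim\Lie(G)>\dim G\ge\dim\Lie(G^\natural)$, so $LG$ has points over $k[\varepsilon]/(\varepsilon^2)$ which do not lie in $LG^\natural$.
\end{proof}

Now let $G$ be smooth and $H=G^0/\Rus(G^0)$. Torsors under split unipotent groups over affine schemes are trivial, so there is an isomorphism of schemes over $H$
\begin{equation}\label{eq:product}
G^0\cong H\times\A^r .
\end{equation}
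Images and extensions of split unipotent groups are split unipotent. Hence $G^0(F)^+$ is the preimage of $H(F)^+$ for $F=K$ or $K_s$. Also $G^0(K)$ is open and of finite index in $G(K)$. Each of the conditions (b)--(f) of Theorem~\ref{thm:main} therefore holds for $G$ if and only if it holds for $H$.

\section{Reduction of the problem}\label{sec:reduction}

Except in \S\ref{ss:obstruction} and in the proof of Theorem~\ref{thm:any}, the field $k$ is algebraically closed.

\subsection{Frobenius dominant morphisms}
Let $X$ be a smooth geometrically connected affine $K$-scheme and let $V=\A^N_K$.

\begin{Definition}
A morphism $\varphi\colon V\to X$ is \emph{Frobenius dominant} if $\rho_n\varphi$ is dominant for every $n\ge0$.
\end{Definition}

Such a morphism need not be smooth at any point. The next lemma is a substitute for generic smoothness.

\begin{Lemma}\label{lem:key}
Let $\varphi\colon V\to X$ be Frobenius dominant. There exist an integer $n$, a $K$-scheme $W$ with a point $w\in W(K)$, a smooth morphism $\alpha\colon W\to\rho_nX$ and a morphism $\beta\colon W\to V$ such that $\pi_n\circ\alpha=\varphi\circ\beta$.
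\end{Lemma}
\begin{proof}
Let $E_n(X)$ be the function field of $\rho_nX$. The maps $\rho_{n+1}X\to\rho_nX$ are bijective on $K_s$-points, hence dominant, so we can form $E_\infty(X)=\bigcup_nE_n(X)$.

This field has $p$-basis $t$. Indeed, suppose $p>1$. Then $t$ is not a $p$-th power in $E_n(X)$, which is separable over $K$. By \eqref{eq:line} and the functoriality of $\pi_1$, every regular function on $\rho_nX$ pulls back to a function of the form $\sum_{i<p}t^ih_i^p$ on $\rho_{n+1}X$. Thus $E_\infty(X)=E_\infty(X)^p(t)$.

The same applies to $V$. By hypothesis we have compatible inclusions $E_n(X)\subset E_n(V)$, and the resulting extension $E_\infty(V)/E_\infty(X)$ is separable. Let $v_1,\dots,v_N$ be the coordinates of $V$. The finitely generated subextension $E_\infty(X)(v_1,\dots,v_N)$ has a separating transcendence basis consisting of some of the $v_i$. The separable equations satisfied by the other $v_i$ involve only finitely many elements of $E_\infty(X)$. Hence $E_n(X)(v_1,\dots,v_N)$ is separably generated over $E_n(X)$ for some $n$.

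Let $W'$ be the closure, with its reduced structure, of the image of
\[
(\rho_n\varphi,\pi_n)\colon\rho_nV\to\rho_nX\times V,
\]
and let $\alpha,\beta$ be its two projections. Then $\pi_n\circ\alpha=\varphi\circ\beta$, and the function field of $W'$ is $E_n(X)(v_1,\dots,v_N)$. So $\alpha$ is smooth on a dense open $W\subset W'$. The preimage of $W$ in the affine space $\rho_nV$ is a nonempty open subset. It has a $K$-point, whose image we take for $w$.
\end{proof}

\begin{Lemma}\label{lem:lift}
In the situation of Lemma~\ref{lem:key}, put $x_0=\varphi(\beta(w))\in X(K)$. Let $R$ be an Artinian local $k$-algebra with algebraically closed residue field $\kappa$, and let $g\in X(R\ls{t})$ reduce to $x_0$ in $X(\kappa\ls{t})$. Then there is a finite faithfully flat $R$-algebra $R'$ such that $g_{R'}$ lies in the image of $\varphi\colon V(R'\ls{t})\to X(R'\ls{t})$.
\end{Lemma}
\begin{proof}
Put $q=p^n$ and choose a coefficient field $\kappa\subset R$ containing $k$. Let $m_1,\dots,m_r$ be a $\kappa$-basis of the maximal ideal $\m$ of $R$, and put
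\[
R'=R[y_1,\dots,y_r]/(y_1^q-m_1,\dots,y_r^q-m_r).
\]
This is an Artinian local ring with residue field $\kappa$, free over $R$. Let $\m'$ be its maximal ideal. As $\kappa$ is perfect, each element of $\m$ is the $q$-th power of an element of $\m'$. Sorting exponents modulo $q$, we see that each element of $\m\ls{t}$ has the form $\sum_{i<q}t^ih_i^q$ with $h_i\in\m'\ls{t}$.

Choose an affine open neighbourhood $X^\circ$ of $x_0$ and an \'etale map $z\colon X^\circ\to\A^d$ with $z(x_0)=0$. The ideal $\m\ls{t}$ is nilpotent, so $g$ is a point of $X^\circ$, and $z(g)\in\m\ls{t}^d$. By the previous paragraph and \eqref{eq:line}, the point $z(g)$ lifts to $(\rho_n\A^d)(R'\ls{t})$. By Lemma~\ref{lem:rho}(iii), the point $g$ then lifts to some $g'\in(\rho_nX)(R'\ls{t})$.

The reduction of $g'$ in $(\rho_nX)(\kappa\ls{t})$ lies over $x_0$, so it equals $\alpha(w)$ by Lemma~\ref{lem:rho}(ii). Since $\alpha$ is smooth and $\m'\ls{t}$ is nilpotent, $g'=\alpha(w')$ for some $w'\in W(R'\ls{t})$. Then $\varphi(\beta(w'))=\pi_n(g')=g_{R'}$.
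\end{proof}

\subsection{A sufficient condition for reducedness}

\begin{Proposition}\label{prop:sufficient}
Let $G$ be a smooth affine $K$-group and let $\varphi\colon V\to G^0$ be Frobenius dominant. Then:
\begin{enumerate}
\item[(i)] $LG$ is reduced;
\item[(ii)] $\varphi(V(K))$ has nonempty interior in $G^0(K)$;
\item[(iii)] $G^0(K_s)=\varphi(V(K_s))\cdot\varphi(V(K_s))^{-1}$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Take $n,W,w,\alpha,\beta$ and $x_0$ as above, with $X=G^0$.

(i) Let $\mathcal G$ be a smooth affine model of $G$. We apply Lemma~\ref{lem:test} to $\Gr_{\mathcal G}$. Let $R$ be Artinian local with algebraically closed residue field $\kappa$, choose a coefficient field $\kappa\subset R$ containing $k$, and let $x\in\Gr_{\mathcal G}(R)$. By Lemma~\ref{lem:Gr}, $x$ lifts to some $g\in LG(R)$. Let $g_0\in LG(\kappa)$ be the reduction of $g$, and put $a=g_0x_0^{-1}\in LG(\kappa)\subset LG(R)$.

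The element $a^{-1}g$ reduces to $x_0$; in particular it is a point of $G^0$. By Lemma~\ref{lem:lift}, there are an injection $R\to R'$ and a point $v\in LV(R')$ with $g_{R'}=a\varphi(v)$. So $x_{R'}$ factors as
\[
\Spec R'\longrightarrow LV\otimes_k\kappa\xrightarrow{\ a\cdot L\varphi\ }LG\longrightarrow\Gr_{\mathcal G}.
\]
As $LV\otimes_k\kappa$ is reduced, $x_{R'}$ is a point of $(\Gr_{\mathcal G})_\red$. Hence $\Gr_{\mathcal G}$ is reduced, and so is $LG$.

(ii) The smooth map $\alpha$ is open on $K$-points, and $\pi_n$ is a homeomorphism on $K$-points. So $\pi_n\alpha(W(K))$ is a nonempty open subset of $\varphi(V(K))$.

(iii) The image $O=\alpha(W)$ is a dense open subscheme of $\rho_nG^0$, and $W(K_s)\to O(K_s)$ is surjective by smoothness. For $g\in(\rho_nG^0)(K_s)$, the open set $O_{K_s}\cap gO_{K_s}$ has a $K_s$-point. Thus $(\rho_nG^0)(K_s)=O(K_s)O(K_s)^{-1}$. Now apply $\pi_n$.
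\end{proof}

\subsection{Boundedness}
A set of $K$-points of an affine $K$-scheme is \emph{bounded} if every regular function is $t$-adically bounded on it.

\begin{Lemma}\label{lem:bounded}
Let $H$ be a quasi-reductive $K$-group and $Q=H/\Der(H)$. There are characters $\chi_1,\dots,\chi_r\colon Q\to\Gm$ such that the set
\[
\{h\in H(K)\mid \chi_i(h)\in k\ps{t}^\times\text{ for all }i\}
\]
has bounded image in $Q(K)$.
\end{Lemma}
\begin{proof}
We use the notation of \S\ref{ss:qr}, and first show that $(C/S)(K)$ is bounded. The group $C/S$ is an extension of $\ol C/\ol S$ by $J$, where $\ol S$ is the image of $S$. The wound group $J$ has a composition series with commutative wound quotients \cite[Corollary~B.3.3]{CGP}. The commutative group $\ol C/\ol S$ contains no $\Gm$, by the maximality of $S$. It contains no $\Ga$ either. Indeed, the preimage of a $\Ga$ would be a commutative split solvable group, hence isomorphic to $\ol S\times\Ga$, and $\ol C$ is pseudo-reductive.

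The ring $k\ps{t}$ is complete with algebraically closed residue field. So a smooth commutative $K$-group containing neither $\Ga$ nor $\Gm$ has a N\'eron model of finite type \cite[10.2, Theorem~1]{BLR}. The existence of such a model is stable under extensions of smooth groups, commutative or not \cite[7.5, Proposition~1]{BLR}. Hence $C/S$ has a N\'eron model of finite type, and $(C/S)(K)$ is bounded.

Let $S'$ be the image of $S$ in $Q$. By Lemma~\ref{lem:plus}, the groups $H(K)$ and $C(K)$ have the same image in $Q(K)$. The image of $H(K)$ in $(Q/S')(K)$ is therefore bounded.

There is a homomorphism from $Q$ to its maximal torus which is an isogeny on that torus: use a large power of $p$, noting that $Q$ is a torus if $p=1$. Hence there is a homomorphism $\chi=(\chi_1,\dots,\chi_r)\colon Q\to\Gm^r$ whose restriction to $S'$ is an isogeny. The homomorphism $Q\to Q/S'\times\Gm^r$ has finite kernel, so it is a finite morphism. The preimage of a bounded set under a finite morphism is bounded, and the lemma follows.
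\end{proof}

\subsection{A necessary condition for reducedness}\label{ss:obstruction}
In this subsection $k$ is an arbitrary field, and $\breve K=\bar k\ls{t}$.

\begin{Proposition}\label{prop:necessary}
Let $G$ be a smooth affine $K$-group and put $H=G^0_{\breve K}/\Rus(G^0_{\breve K})$. If $LG$ is reduced, then $\rho_nH$ is perfect for every $n\ge0$.
\end{Proposition}
\begin{proof}
\emph{Step 1: reductions.} If $A$ is a reduced $k$-algebra, every idempotent of $A\ls{t}$ lies in $A$, as one checks in the residue fields of $A$. So $LG^0$ is open and closed in the reduced ind-scheme $LG$, and we may assume $G$ connected. By \eqref{eq:basic}, the group $\Res_{K/k\ls{t^{p^n}}}G$ has the same loop group as $G$. Its base change to $\bar k\ls{t^{p^n}}=\breve K^{p^n}$ is $\Res_{\breve K/\breve K^{p^n}}G_{\breve K}$. By Lemma~\ref{lem:dense}(i), it therefore suffices to treat $n=0$. We assume that $H$ is not perfect and derive a contradiction.

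\emph{Step 2: a bounded function.} Let $\Omega\supset\bar k$ be an uncountable algebraically closed field. Put $k_m=k^{1/p^m}$, $K_m=k_m\ls{t}$ and $K_\infty=\bigcup_mK_m$. The fields $K_\infty\subset\breve K\subset\Omega\ls{t}$ all have $p$-basis $t$, so these extensions are separable. The formation of $\Rus$ commutes with separable extensions \cite[Corollary~B.3.5]{CGP}, and $\Rus(G_{K_\infty})$ descends to some $K_m$. Thus $H_{\Omega\ls{t}}$ is quasi-reductive, and for some $m$ there is a quotient $Q$ of $G_{K_m}$ with $Q_{\breve K}=H/\Der(H)$.

The group $Q$ is smooth, connected and nontrivial. Choose a nonzero regular function $f$ on $Q$ with $f(1)=0$, and view it as a function on $G_{K_m}$. Let $v$ denote the $t$-adic valuation. By Lemma~\ref{lem:bounded} over $\Omega\ls{t}$, there are characters $\chi_i$ of $G_{\Omega\ls{t}}$ and an integer $B$ such that, for $x\in G(\Omega\ls{t})$,
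\begin{equation}\label{eq:bound}
v(\chi_i(x))=0\text{ for all }i\quad\Longrightarrow\quad v(f(x))\ge-B .
\end{equation}

\emph{Step 3: an infinitesimal loop.} The completed local ring of $G_{K_m}$ at $1$ is a power series ring over the infinite field $K_m$, in which $f$ is nonzero. Restricting to a suitable line, we find $\gamma\in G(K_m\ps{s})$ with $\gamma(0)=1$ and
\[
f(\gamma)=cs^d+O(s^{d+1}),\qquad c\in K_m^\times,\quad d\ge1 .
\]
Put $R=k_m[\varepsilon]/(\varepsilon^{dp^m+1})$. Choose $M$ such that $j=Md-v(c)$ exceeds $B$. The substitution $s=\varepsilon t^{-M}$ turns $\gamma$ into a point $g\in LG(R)$ which reduces to $1$. The coefficient $b_g\in R$ of $t^{-j}$ in $f(g)$ is a unit times $\varepsilon^d$. In particular
\begin{equation}\label{eq:nonzero}
b_g^{p^m}\ne0 .
\end{equation}

\emph{Step 4: the contradiction.} Since $LG$ is reduced, $g$ factors through a closed subscheme $\Spec A\subset LG$, with $A$ reduced and countably generated over $k$. Let $u\in G(A\ls{t})$ be the tautological point, and let $b\in A\otimes_kk_m$ be the coefficient of $t^{-j}$ in $f(u)$. Then $b$ maps to $b_g$ in $R$, and $b^{p^m}\in A$.

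Put $A_\Omega=A\otimes_k\Omega$. Let $O\subset\Spec A_\Omega$ be the set of points at which every $\chi_i(u)\in A_\Omega\ls{t}^\times$ has valuation $0$. It contains the identity. It is open, because it is defined by the open conditions $v(\chi_i(u)^{\pm1})\le0$. By \eqref{eq:bound}, the function $b$ vanishes at all $\Omega$-points of $O$. A nonzero countably generated algebra over the uncountable algebraically closed field $\Omega$ has an $\Omega$-point, so $b$ vanishes at every point of $O$.

The image of $O$ in $\Spec A$ is an open neighbourhood of $1$, and $b^{p^m}$ vanishes at each of its points. As $A$ is reduced, $b^{p^m}$ is zero in the local ring of $A$ at $1$. The map $A\to R$ factors through this local ring, which contradicts \eqref{eq:nonzero}.
\end{proof}

\subsection{Reduction to rational points}
Section~\ref{sec:cartan} is devoted to the following statement. The notation is that of \S\ref{ss:qr}.

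\begin{Proposition}\label{prop:structure}
Let $k$ be algebraically closed and let $H$ be a perfect quasi-reductive $K$-group.
\begin{enumerate}
\item[(i)] There is an integer $m$ such that $H(K_s)^+$ is the image of the multiplication map $(U^+(K_s)\times U^-(K_s))^m\to H(K_s)$.
\item[(ii)] If $H(K_s)^+=H(K_s)$, then $\Ru(H)=1$, the order of $\pi_1^\flat(H)$ is prime to $p$, and $H(K)^+$ has finite index in $H(K)$.
\item[(iii)] If $\Ru(H)=1$ and the order of $\pi_1^\flat(H)$ is prime to $p$, then $H(K_s)^+$ has finite index in $H(K_s)$.
\end{enumerate}
\end{Proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:smooth} we may assume $G$ smooth. Put $H=G^0/\Rus(G^0)$. As explained in \S\ref{ss:reduction}, conditions (b)--(f) may be read on $H$. Condition (f) says that every $\rho_nH$ is perfect.

We first show that each of (a)--(e) implies (f). For (a), this is Proposition~\ref{prop:necessary}. Under (b), by Proposition~\ref{prop:structure}(iii), and also under (c), the subgroup $H(K_s)^+$ has finite index in $H(K_s)$. Under (d) or (e), the subgroup $H(K)^+$ has finite index or is open in $H(K)$. In each case the subgroup is Zariski dense in the smooth connected group $\rho_nH$, for every $n$. So (f) follows from Lemma~\ref{lem:dense}(ii).

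Now assume (f). Taking $n=0$ shows that $H$ is perfect. With $m$ as in Proposition~\ref{prop:structure}(i), consider the multiplication map
\[
\varphi\colon V=(U^+\times U^-)^m\longrightarrow H .
\]
Its source is an affine space. Under Lemma~\ref{lem:rho}(ii), the image of $\rho_n\varphi$ on $K_s$-points is $H(K_s)^+$, which is dense in $\rho_nH$ by Lemma~\ref{lem:dense}(ii). So $\varphi$ is Frobenius dominant. Proposition~\ref{prop:sufficient}(ii) and (iii) give (e) and (c). Proposition~\ref{prop:structure}(ii) then gives (b) and (d). Finally, by \eqref{eq:product}, the map $\varphi\times\mathrm{id}\colon V\times\A^r\to G^0$ is Frobenius dominant, and Proposition~\ref{prop:sufficient}(i) gives (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:any}]
The first assertion follows from Theorem~\ref{thm:main} and \eqref{eq:basic}. If $G$ is smooth and $LG$ is reduced, then $G_{\bar k\ls{t}}$ satisfies (f) by Proposition~\ref{prop:necessary}, so $LG$ is geometrically reduced. The converse holds for every ind-scheme.
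\end{proof}

\section{Generation of the Cartan subgroup}\label{sec:cartan}

In this section $k$ is algebraically closed and $H$ is a perfect quasi-reductive $K$-group. We keep the notation $J,\ol H,\lambda,C,U^\pm$ of \S\ref{ss:qr}. The group $\ol H$ is pseudo-semisimple.

\subsection{Primitive groups}\label{ss:primitive}
Let $F$ be a field with $[F:F^p]=p$. An $F$-group is \emph{primitive} if it is of one of the following kinds:
\begin{itemize}
\item semisimple, simply connected and absolutely almost simple;
\item basic exotic in the sense of \cite{CGP}, which requires $p=2$ or $3$;
\item basic non-reduced in the sense of \cite{CGP}, which requires $p=2$.
\end{itemize}
We use the following facts from the classification; see also the summary in \cite[\S2.2]{LouBT}.

\begin{Theorem}[Conrad--Gabber--Prasad]\label{thm:CGP}
Let $F$ be a field with $[F:F^p]=p$.
\begin{enumerate}
\item[(i)] Every pseudo-semisimple $F$-group is the quotient, by a central subgroup scheme, of a finite product $\prod_i\Res_{F_i/F}P_i$, where $F_i/F$ is finite and $P_i$ is primitive over $F_i$. The factors with $P_i$ basic non-reduced map isomorphically onto direct factors of the quotient.
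\item[(ii)] Let $P$ be primitive over $F$. There are a finite extension $F'/F$, a simply connected, absolutely almost simple semisimple $F'$-group $P'$, and a surjective homomorphism $f\colon P\to\Res_{F'/F}P'$ which is bijective on $F$-points.
\item[(iii)] Let $F$ be separably closed and let $P$ be primitive with reduced root system and base $\Delta$. The root groups of $P$ are of the form $\Res_{F_a/F}\Ga$, and its Cartan subgroup is $\prod_{a\in\Delta}\Res_{F_a/F}\Gm$. The subtorus $\Gm$ of the $a$-th factor is the coroot $a^\vee$. Here $F_a=F$, except when $P$ is basic exotic and $a$ is short, in which case $F_a=F^{1/p}$. The Dynkin diagram of a basic exotic group has an edge of multiplicity $p$.
\end{enumerate}
\end{Theorem}

For (i), see \cite[Theorems~5.1.1 and~10.2.1, Proposition~10.1.4]{CGP}. In (ii), the exotic case is \cite[Proposition~7.3.3]{CGP}, with $F'=F$. The non-reduced case is \cite[Proposition~9.9.4]{CGP}, with $F'=F^{1/2}$ and $P'$ symplectic. For (iii), see \cite[\S7.2]{CGP} and \cite[\S2.2]{LouBT}.

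Applying (i) to $\ol H$, we fix a surjection with central kernel
\[
j\colon\wt H=\prod_i\Res_{K_i/K}P_i\longrightarrow\ol H .
\]
Its base change to $K_s$ is of the same form. After replacing $\lambda$ by a positive multiple, we lift it to $\wt H$. It then defines subgroups $\wt C$ and $\wt U^\pm$ of $\wt H$. Since $\ker j$ is central, $\wt C=j^{-1}(\ol C)$ and $j$ induces isomorphisms $\wt U^\pm\to\ol U^\pm$.

\begin{Lemma}\label{lem:points}
Let $F=K$ or $K_s$. There is an isomorphism $\wt H(F)\cong\prod_iP_i'(F_i')$, where $F'_i/F$ is finite and $P'_i$ is a quasi-split, simply connected, absolutely almost simple semisimple $F'_i$-group. It identifies $\wt C(F)$ and $\wt U^\pm(F)$ with the points of maximal tori of the $P_i'$ and of the unipotent radicals of opposite Borel subgroups containing them.
\end{Lemma}
\begin{proof}
It suffices to treat one primitive factor $P$, over a finite extension of $F$ which we again call $F$. Let $\mu$ be the cocharacter of $P$ induced by $\lambda$, and let $f$ be as in Theorem~\ref{thm:CGP}(ii). The group $Z_P(\mu)$ is solvable. By Proposition~\ref{prop:qr}(ii), so is the centralizer of $f\mu$. Thus $f\mu$ defines a maximal torus $T'$ of $P'$ and opposite Borel subgroups with unipotent radicals $U'^\pm$. The bijection $f\colon P(F)\to P'(F')$ maps $Z_P(\mu)(F)$ into $T'(F')$ and $U_P(\pm\mu)(F)$ into $U'^\pm(F')$. We show that these inclusions are equalities.

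If $f(g)\in T'(F')$, then $g$ commutes with $\mu(F^\times)$ by injectivity, so $g\in Z_P(\mu)(F)$. Suppose $f(g)\in U'^+(F')$. Let $S_P$ be a maximal split torus of $P$ containing the image of $\mu$. By the Bruhat decomposition \cite[Theorem~C.2.8]{CGP}, we have $g=u\nu u'$ with $u,u'\in U_P(\mu)(F)$ and $\nu$ normalizing $S_P$. Then $f(\nu)$ lies in $U'^+(F')$ and normalizes the torus $f(S_P)$. Its commutators with $f(S_P)$ lie in a unipotent group and in a torus, so they are trivial. Hence $f(\nu)$ centralizes $f\mu$, which forces $f(\nu)=1$ and $\nu=1$. The argument for $-\mu$ is the same.
\end{proof}

\begin{Corollary}\label{cor:points}
For $F=K$ or $K_s$, the group $\wt H(F)$ is generated by $\wt U^+(F)$ and $\wt U^-(F)$. For $F=K_s$, we have moreover:
\begin{enumerate}
\item[(i)] for some $m$, the multiplication map $(\wt U^+(F)\times\wt U^-(F))^m\to\wt H(F)$ is surjective;
\item[(ii)] the group $\wt U^\pm(F)$ is generated by the commutators $[c,u]$ with $c\in\wt C(F)$ and $u\in\wt U^\pm(F)$;
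\item[(iii)] the centre of $\wt H(F)$ is finite of order prime to $p$.
\end{enumerate}
\end{Corollary}
\begin{proof}
By Lemma~\ref{lem:points}, these are statements about the groups $P'_i(F'_i)$. The first is the Kneser--Tits property of quasi-split simply connected groups; see \cite{Gille}, or \cite[\S3]{Ding}. For $F=K_s$ the $P'_i$ are split. Every element is a product of two elements of the open cell, and the maximal torus is the direct product of the simple coroots. Each $a^\vee(x)$ is a product of six elements of the root groups of $\pm a$. This proves (i). For (ii), use $[a^\vee(x),u_a(y)]=u_a((x^2-1)y)$, where $u_a$ parametrizes the root group of $a$. For (iii), the centre of $P'_i(F'_i)$ is the group of points of a finite group scheme of multiplicative type.
\end{proof}

\subsection{Central extensions}
The next lemma is where the equality $[K:K^p]=p$ serves to control the wound radical. A related rigidity phenomenon for maps to wound groups is studied by Rosengarten \cite{Ros}.

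\begin{Lemma}\label{lem:split}
Let $F$ be a separably closed field of characteristic $p>1$ with $[F:F^p]=p$. Let $P$ be a split, simply connected, almost simple semisimple $F$-group. Then every central extension of $P(F)$ by an abelian group $A$ killed by a power of $p$ splits.
\end{Lemma}
\begin{proof}
By \cite[\S7, Theorems~10 and~12]{Steinberg}, the perfect group $P(F)$ has a universal central extension whose kernel is generated by symbols $c(x,y)$, for $x,y\in F^\times$. They satisfy $c(x,1)=c(1,x)=1$ and
\begin{align}
c(x,y)\,c(xy,z)&=c(x,yz)\,c(y,z),\label{eq:s1}\\
c(x,y)&=c(y^{-1},x),\label{eq:s2}\\
c(x,y)&=c(x,-xy),\label{eq:s3}\\
c(x,y)&=c(x,(1-x)y)\qquad(x\ne1).\label{eq:s4}
\end{align}
It suffices to show that every function $c\colon F^\times\times F^\times\to A$ with these properties is trivial. The manipulations below are classical; compare \cite[\S5]{Mat}.

Put $b(x,y)=c(x,y)c(y,x)^{-1}$. This is the commutator pairing of a $2$-cocycle, so it is bimultiplicative. By \eqref{eq:s4}, $c(x,1-x)=c(1-x,x)=1$, so $b$ factors through the Milnor group $K_2(F)$. Each $y\in F^\times$ is the norm of $y^{1/p}$ from the degree $p$ extension $F^{1/p}$. The projection formula for the transfer gives
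\[
\{x,y\}=\Tr\{x,y^{1/p}\}=p\cdot\Tr\{x^{1/p},y^{1/p}\}.
\]
So $K_2(F)$ is $p$-divisible. Hence $b=1$, that is, $c$ is symmetric.

Applying \eqref{eq:s3} twice gives $c(x,y)=c(x,x^2y)$. Combined with \eqref{eq:s2}, this gives $c(xy^2,y)=c(x,y)$. Now \eqref{eq:s1} yields
\[
c(y,x^2)\,c(yx^2,x^{-1})=c(y,x)\,c(x^2,x^{-1}).
\]
Here $c(yx^2,x^{-1})=c(y,x^{-1})=c(x,y)$ and $c(x^2,x^{-1})=c(1,x^{-1})=1$. Thus $c(y,x^2)=b(y,x)=1$. Using \eqref{eq:s1} again, we get $c(x,yz^2)=c(x,y)$. By symmetry, $c(x,y)$ depends only on the classes of $x$ and $y$ modulo squares.

If $p$ is odd, every element of $F$ is a square and we are done. Let $p=2$ and suppose that $x$ is not a square. Then $y=u^2+xw^2$ for some $u,w\in F$. If $w=0$, then $c(x,y)=1$. If $u=0$, then $c(x,y)=c(x,-x)=1$ by \eqref{eq:s3}. Otherwise put $x'=x(w/u)^2$. Then $c(x,y)=c(x',1-x')=1$.
\end{proof}

\subsection{The wound radical}

\begin{Lemma}\label{lem:section}
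Let $F=K_s$. There is a homomorphism $s\colon\wt H(F)\to H(F)$ lifting $j$ such that $s(\wt U^\pm(F))=U^\pm(F)$. Its image is $H(F)^+$.
\end{Lemma}
\begin{proof}
The last assertion follows from the first by Lemma~\ref{lem:plus} and Corollary~\ref{cor:points}. If $p=1$, then $J=1$ and we take $s=j$. Assume $p>1$.

The perfect group $H$ is generated by its tori \cite[Proposition~A.2.11]{CGP}, so $J$ is central by Proposition~\ref{prop:qr}(i). As $J$ is smooth and $F$ is separably closed, we obtain a central extension
\[
1\to J(F)\to H(F)\to\ol H(F)\to1,
\]
whose kernel is killed by a power of $p$. Pull it back to $\wt H(F)=\prod_iP'_i(F'_i)$. By Lemma~\ref{lem:split}, it splits over each factor. The lifts of two different factors commute, because their commutator pairing is bimultiplicative with values in $J(F)$ and the factors are perfect. This gives a homomorphism $s$ lifting $j$.

Let $c\in\wt C(F)$ and $\tilde u\in\wt U^+(F)$. Then $s(c)\in C(F)$, and $s(\tilde u)\in uJ(F)$ for some $u\in U^+(F)$. Hence $s([c,\tilde u])=[s(c),u]$ lies in $U^+(F)$. By Corollary~\ref{cor:points}(ii), we get $s(\wt U^+(F))\subset U^+(F)$. Equality holds because $\wt U^+(F)$ and $U^+(F)$ both map bijectively onto $\ol U^+(F)$. The same argument applies to $U^-$.
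\end{proof}

\begin{Corollary}\label{cor:wound}
If $H(K_s)^+=H(K_s)$, then $J=1$.
\end{Corollary}
\begin{proof}
By Lemma~\ref{lem:section}, $J(K_s)\cap H(K_s)^+$ is the image under $s$ of $(\ker j)(K_s)$. This group is finite by Corollary~\ref{cor:points}(iii). A smooth connected group with finitely many $K_s$-points is trivial.
\end{proof}

\subsection{Comparison of lattices}
In this subsection we assume $J=1$, so that $H=\ol H$, and we work over $F=K_s$. By Lemmas~\ref{lem:plus} and~\ref{lem:section}, and since $\wt C=j^{-1}(C)$,
\begin{equation}\label{eq:whitehead}
H(F)/H(F)^+\cong C(F)/j(\wt C(F)).
\end{equation}

\begin{Lemma}\label{lem:lattice}
The group \eqref{eq:whitehead} is finite if $\#\pi_1^\flat(H)$ is prime to $p$, and it is nontrivial otherwise.
\end{Lemma}
\begin{proof}
If $p=1$, then $j$ is surjective on $F$-points. So assume $p>1$. The non-reduced factors of $\wt H$ are direct factors of $H$, and they contribute nothing to \eqref{eq:whitehead}. They contribute nothing to $\pi_1^\flat(H)$ either, because in type $BC_n$ the coroots generate the coweight lattice. We may therefore assume that the root system $\Phi$ is reduced.

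Let $T$ be the maximal torus of $C$, let $\Lambda$ be its cocharacter lattice, and let $\Delta$ be a base of $\Phi$. The central quotient map $j$ identifies the roots, coroots and root groups of $\wt H$ with those of $H$. The only extension of $F$ of degree $p^e$ is $F^{1/p^e}$. So Theorem~\ref{thm:CGP}(iii) gives
\[
\wt C=\prod_{a\in\Delta}\Res_{F^{1/q_a}/F}\Gm ,
\]
where the subtorus $\Gm$ of the $a$-th factor maps to $T$ by $a^\vee$.

The elements $a^\vee/q_a$ with $a\in\Delta$ form a basis of $\Lambda^\flat$. To see this, it suffices to check that their span is stable under the Weyl group. For $a,b\in\Delta$ we have
\[
s_b\Bigl(\frac{a^\vee}{q_a}\Bigr)=\frac{a^\vee}{q_a}-\langle b,a^\vee\rangle\frac{q_b}{q_a}\cdot\frac{b^\vee}{q_b}.
\]
If $\langle b,a^\vee\rangle\ne0$, then $q_b/q_a$ is an integer, unless $a$ is short and $b$ is long in an exotic factor. In that case $q_b/q_a=1/p$ and $\langle b,a^\vee\rangle=-p$. This proves the claim.

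Let $\Lambda'\subset\Lambda[1/p]$ be the set of elements having a prime-to-$p$ multiple in $\Lambda^\flat$. It is a lattice containing $\Lambda^\flat$ with index prime to $p$. By the theory of elementary divisors, there are a basis $e_1,\dots,e_r$ of $\Lambda$ and integers $n_1,\dots,n_r$ such that
\[
\Lambda'=\bigoplus_i\Z\,p^{-n_i}e_i .
\]
The order of $\pi_1^\flat(H)$ is prime to $p$ if and only if $\Lambda\subset\Lambda'$, that is, if and only if all $n_i\ge0$. Let $\chi_1,\dots,\chi_r$ be the dual basis of characters of $T$.

Over the algebraic closure $\ol F$, the commutative group $C$ is the product of $T$ and a unipotent group. Let $\theta\colon C_{\ol F}\to T_{\ol F}$ be the projection. The kernel of $\theta$ on $C(F)$ is finite. Indeed, its Zariski closure is a smooth unipotent subgroup of the commutative pseudo-reductive group $C$.

For $(x_a)\in\wt C(F)=\prod_a(F^{1/q_a})^\times$, we have $\theta j((x_a))=\prod_aa^\vee(x_a)$. Consider the homomorphism
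\[
\Lambda[1/p]\otimes F^\times\to T(\ol F),\qquad p^{-e}\nu\otimes x\mapsto\nu(x^{1/p^e}).
\]
Then $\theta j(\wt C(F))$ is the image of $\Lambda^\flat\otimes F^\times$. Since $F^\times$ is divisible by every integer prime to $p$, it is also the image of $\Lambda'\otimes F^\times$. As the $p$-th power map of $\ol F$ is bijective, we can write this as
\begin{equation}\label{eq:image}
\theta j(\wt C(F))=\{\tau\in T(\ol F)\mid\chi_i(\tau)^{p^{n_i}}\in F^\times\text{ for all }i\}.
\end{equation}

Suppose that $n_i<0$ for some $i$. Since $t$ is not a $p$-th power in $F$, the point $e_i(t)\in T(F)$ does not belong to \eqref{eq:image}. So the group \eqref{eq:whitehead} is nontrivial.

Suppose that all $n_i\ge0$, and put $\psi_i=\chi_i^{p^{n_i}}\circ\theta$, a character of $C_{\ol F}$. The integer $\langle p^{n_i}\chi_i,a^\vee\rangle$ is divisible by $q_a$, because $a^\vee/q_a\in\Lambda'$. Hence $\psi_i\circ j$ is a product of integral powers of the norms $\Res_{F^{1/q_a}/F}\Gm\to\Gm$, and is defined over $F$. Since $\wt C\to C$ is faithfully flat, $\psi_i$ is defined over $F$ as well. Therefore $\theta(C(F))$ is contained in \eqref{eq:image}. So $C(F)$ is the product of $j(\wt C(F))$ and the finite kernel of $\theta$ on $C(F)$.
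\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Proposition~\ref{prop:structure}]
Part (i) follows from Lemma~\ref{lem:section} and Corollary~\ref{cor:points}(i). Part (iii) is contained in Lemma~\ref{lem:lattice}.

For (ii), assume $H(K_s)^+=H(K_s)$. Corollary~\ref{cor:wound} gives $\Ru(H)=1$, and Lemma~\ref{lem:lattice} shows that $\#\pi_1^\flat(H)$ is prime to $p$. We have a Galois-equivariant central extension
\[
1\to M\to\wt H(K_s)\xrightarrow{\ j\ }H(K_s)\to1,
\]
in which $M$ is finite of order prime to $p$ by Corollary~\ref{cor:points}(iii). So $H(K)/j(\wt H(K))$ embeds into $H^1(K,M)$. Since $k$ is algebraically closed, the absolute Galois group of $K$ is an extension of a procyclic group by a pro-$p$ group, and therefore $H^1(K,M)$ is finite. Finally, $j(\wt H(K))\subset H(K)^+$ by Corollary~\ref{cor:points}. Hence $H(K)^+$ has finite index in $H(K)$.
\end{proof}

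\end{document}
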